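\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\newcommand{\cdim}{\operatorname{cdim}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\I}{\operatorname{I}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\WR}{\mathcal{R}}

\title{Canonical dimension of Galois Weil transfers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Canonical dimension, Weil transfer, quadratic and hermitian forms, Chow groups.
{\em Mathematics Subject Classification:} 14L17; 14C25; 11E04}

\begin{document}

\begin{abstract}
We prove a formula for the canonical $p$-dimension of the Weil transfer, along any finite Galois extension, of a smooth projective variety with enough primitive Chow classes. It applies to isotropic Grassmannians of quadratic and hermitian forms, to norm varieties, and to varieties of exceptional groups, as well as to generalized Severi-Brauer varieties. If one of these varieties is equivalent to its conjugates, the transfer multiplies its canonical $p$-dimension by the $p$-part of the degree of the extension.
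\end{abstract}

\maketitle

\section{Introduction}

Canonical dimension was introduced by Berhuy and Reichstein \cite{BR}, and its version at a prime by Karpenko and Merkurjev \cite{KM06}. We fix a prime $p$. A {\em variety} is smooth, projective and geometrically integral; a {\em subvariety} is any integral closed subscheme. A projective scheme is {\em isotropic} if it has a closed point of degree prime to $p$, and {\em anisotropic} otherwise.

Let $X$ be a variety over a field $k$. Then $\cdim X$ is the least dimension of a subvariety with a $k(X)$-point, and $\cdim_pX$ is the least dimension of a subvariety isotropic over $k(X)$. One calls $X$ {\em incompressible}, respectively {\em $p$-incompressible}, if this number is $\dim X$. Two varieties are {\em equivalent} if each is isotropic over the function field of the other. Equivalent varieties have the same $\cdim_p$, see \cite[\S3]{KM13}. Composition of correspondences shows that the same projective schemes are isotropic over their function fields.

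With unitary involutions in view, Karpenko \cite{K12} proved that the quadratic Weil transfer of $X(2^i;D)$ is $2$-incompressible when $D$ is a $2$-primary division algebra with trivial norm. Here $X(k;D)$ is the variety of right ideals of reduced dimension $k$. Karpenko and Reichstein \cite[\S11]{KR} extended this to Galois extensions and balanced algebras, and \cite{K15} treats products and certain non-Galois extensions. These results concern Severi-Brauer varieties and rely on their motivic decompositions. Our first theorem shows that the same behaviour occurs well beyond type $\mathsf A$.

\begin{thm}\label{main}
Let $L/F$ be a finite Galois extension and $n$ the largest power of $p$ dividing $[L:F]$. Let $X$ be one of the following $L$-varieties:
\begin{enumerate}
\item a generalized Severi-Brauer variety;
\item an isotropic Grassmannian of a non-degenerate quadratic form, where $p=2\ne\operatorname{char}F$;
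\item an isotropic Grassmannian of a non-degenerate hermitian form over a $2$-primary division algebra $D$ with involution of either kind, where $p=2\ne\operatorname{char}F$ and $D_{L(X)}$ is a division algebra;
\item a variety with a special correspondence, such as a standard norm variety;
\item the variety of Borel subgroups of a strongly inner simple group of exceptional type, where $\operatorname{char}F=0$ and type $\mathsf E_8$ is excluded for $p=2$.
\end{enumerate}
If $X$ is equivalent to each of its conjugates, then
$$
\cdim_p\WR_{L/F}X=n\cdot\cdim_pX.
$$
In particular, if $[L:F]=n$, then $\WR_{L/F}X$ is $p$-incompressible if and only if $X$ is.
\end{thm}

Case (1) is essentially the result of \cite{K12} and \cite{KR}; we include it because the proof is different. The hypothesis on conjugates holds whenever $X$ is defined over $F$.

Theorem \ref{main} comes from a formula which assumes neither homogeneity nor any relation between the conjugates. A cycle class $z$ on $X_E$, where $E$ is an extension of $L$, is called {\em primitive} if $z\times1-1\times z$ is defined over $L$. Classes are taken modulo $p$ and modulo anisotropic cycles; see Section \ref{primitive}. For an $L$-variety $Z$, let $\Pi^j(Z)$ be the $\F_p$-space of primitive classes of codimension $j>0$ on $Z_{L(Z)}$, modulo the classes defined over $L$.

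\begin{thm}\label{formula}
Let $L/F$ be a finite Galois extension, $P$ a Sylow $p$-subgroup of its Galois group, and $X$ an $L$-variety. Put $Y=\WR_{L/F}X$ and $E=L(Y)$. If some product of primitive classes on $X_E$ has nonzero degree, then
$$
\cdim_pY=(p-1)\,|P|\sum_{j>0}j\cdot\dim\Pi^j(Y_L)_P,
$$
where the subscript $P$ denotes coinvariants.
\end{thm}

For a $2$-extension and an isotropic Grassmannian, the sum runs over codimensions of special Schubert classes (Corollary \ref{explicit}). For $L=F$ this extends to all ranks the formulas for maximal Grassmannians in \cite{V05}, \cite[Theorem 90.3]{EKM} and \cite[Theorem 8.2]{Fi}. For quadrics we also determine the absolute canonical dimension of the transfer (Corollary \ref{quadric}).

Some restriction on $X$ is needed in Theorem \ref{main}. Take $F=\mathbb Q$, $L=F(\omega)$ with $\omega$ a primitive cube root of unity, and the elliptic curve $\mathcal E\colon y^2=x^3+1$. The map $(a,b)\mapsto a+\omega b$ is an isogeny $\mathcal E^2\to\WR_{L/F}\mathcal E_L$ of degree $3$. So an $\mathcal E$-torsor $C$ of order $2$ has points over the same fields as $\WR_{L/F}C_L$, and $\cdim_2\WR_{L/F}C_L=\cdim_2C_L=1$.

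We do not know whether the conclusion of Theorem \ref{main} holds for $\mathsf E_8$ at $p=2$, or for hermitian Grassmannians whose function field lowers the index of $D$. Nor do we settle the question lying behind \cite{K12}, whether anisotropic involutions on $2$-primary algebras stay anisotropic over extensions of odd degree; see \cite{No} for its status.

Primitive classes generalize Rost's special correspondences \cite{Ro} and the classes used by Vishik in \cite{V05}. The space $\Pi$ plays the role of the $J$-invariant of \cite{PSZ}, whose Hopf-theoretic form is due to \cite{PS}. Discarding transfers from intermediate fields, as we do in Lemma \ref{norm}, is the idea behind the Chow rings used in \cite{Fi} and \cite{GZ}. The main new step is Proposition \ref{key}.

Section \ref{primitive} introduces primitive classes, and Section \ref{forms} studies the linear forms they define. In Section \ref{systems} we construct such classes on the varieties (1)--(5). The two theorems are proved in Section \ref{proofs}. Section \ref{general} treats Grassmannians without the hypothesis on conjugates.

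\section{Weil transfer and primitive classes}\label{primitive}

We write $\Ch$ for Chow groups modulo $p$. For a smooth projective scheme $T$ over a field $E$, let $\I(T)$ be the quotient of $\Ch(T)$ by all push-forwards from anisotropic projective $E$-schemes. This is Vishik's isotropic Chow group \cite{V22}. A projective scheme mapping to an anisotropic one is anisotropic. Using refined Gysin maps, one sees that products and pull-backs descend to $\I$. So do push-forwards and the degree, which we extend by zero to classes of positive dimension.

Let $X$ be an $L$-variety and $E/L$ a field extension. An element of $\I(X_E)$ is {\em rational} if it comes from $\Ch(X)$. A homogeneous element $z\in\I(X_E)$ of positive codimension is {\em primitive} if $z\times1-1\times z\in\I((X\times X)_E)$ is rational. The primitive classes of a given codimension form a vector space containing the rational ones. Pull-backs along $L$-morphisms and $p$-th powers of primitive classes are primitive.

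\begin{lemma}\label{coprime}
Suppose that $X_E$ is isotropic and $E'/E$ is finite of degree prime to $p$. Then every primitive class on $X_{E'}$ comes from a primitive class on $X_E$.
\end{lemma}

\begin{proof}
Restriction and transfer along $E'/E$ preserve anisotropic cycles, so restriction is defined and injective on $\I$. Let $\zeta\in\Ch(X\times X)$ represent $z'\times1-1\times z'$ over $E'$, and let $x$ be a $0$-cycle of degree $1$ on $X_E$. Then $z=\pr_{1*}(\zeta_E\cdot(1\times x))$ restricts to $z'$. It is primitive by injectivity.
\end{proof}

\begin{lemma}\label{cells}
Let $Q$ be a smooth projective $E$-scheme with closed subschemes $Q=Q_0\supset\dots\supset Q_k=\emptyset$. Let $C_i\subset Q_i\setminus Q_{i+1}$ be open subschemes isomorphic to affine spaces, and let $c_i\in\Ch(Q_i)$ restrict to $[C_i]$. Suppose that some anisotropic projective scheme $N$ has a point over the residue field of every point of $Q\setminus\bigcup C_i$. Then, for any smooth projective $T$, each element of $\I(T\times Q)$ has the form $\sum a_i\times c_i$.
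\end{lemma}

\begin{proof}
By homotopy invariance and localization, a class on $T\times Q_i$ is the sum of some $a_i\times c_i$ and a cycle on $T\times(Q_i\setminus C_i)$. A component $W$ of this cycle either lies in $T\times Q_{i+1}$ or has a rational map to $N$. In the second case the closure of the graph is anisotropic and birational to $W$, so $[W]$ vanishes in $\I(T\times Q)$. We conclude by descending induction on $i$.
\end{proof}

Now let $L/F$ be Galois with group $\Gamma$, and abbreviate $\WR=\WR_{L/F}$. Then $(\WR X)_L$ is the product of the conjugates of $X$. Let $K/F$ be an extension such that $E=K\otimes_FL$ is a field. The Weil transfer of a homogeneous class on $X_E$ is a class on $(\WR X)_K$ which becomes over $E$ the external product of the conjugate classes \cite{K00}. We use two consequences.

First, let $T$ be an $F$-variety. Pulling back along the diagonal $T\to\WR(T_L)$, we get
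\begin{equation}\label{transfer}
\prod_{\gamma\in\Gamma}\gamma\beta\ \text{ comes from }\Ch(T_K)\quad\text{for every homogeneous }\beta\in\Ch(T_E).
\end{equation}
Second, if $X_E$ is isotropic, so is $(\WR X)_K$. Hence $\WR X$ and $\WR X'$ are equivalent whenever $X$ is isotropic over $L(\WR X')$ and $X'$ is isotropic over $L(\WR X)$. This holds in particular if $X$ and $X'$ are equivalent.

\section{Some invariant linear forms}\label{forms}

Let $A=\F_p[t_1,\dots,t_s]$ be graded, with variables of positive degrees. Let $\Add(A)$ be the space of additive polynomials, spanned by the $t_i^{p^k}$. A {\em relation space} is a graded subspace $J\subset\Add(A)$ of finite codimension which is closed under $p$-th powers. We write $\F_p[J]$ for the subalgebra it generates.

The space $\Add(A)$ is a free module over the polynomial ring in the $p$-th power operator. The graded elementary divisor theorem provides homogeneous additive coordinates $u_1,\dots,u_s$ of $A$ and powers $q_1,\dots,q_s$ of $p$ such that $J$ is spanned by the $u_i^{q_ip^k}$, $k\geq0$. We call such coordinates {\em adapted} to $J$. Then $\F_p[J]=\F_p[u_1^{q_1},\dots,u_s^{q_s}]$, and we put
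\begin{equation}\label{c}
c(J):=\sum_i(q_i-1)\deg u_i=(p-1)\sum_jj\cdot\dim(\Add(A)/J)^j.
\end{equation}

For a linear form $\lambda\colon A\to\F_p$ and $f\in A$, define $\lambda*f\in A$ by applying $\lambda$ to $f(t+t')$ in the variables $t'$. We say that $\lambda$ is {\em $J$-invariant} if $\lambda*f\in\F_p[J]$ for all $f$. The next proof is a variant of the classical argument on Hopf subalgebras of primitively generated Hopf algebras, cf. \cite{MM}.

\begin{lemma}\label{invariant}
Let $T$ be an $L$-variety and let $z_1,\dots,z_s\in\I(T_E)$ be primitive, with $z_i$ of codimension $\deg t_i$. Then
$$
J=\{a\in\Add(A)\mid a(z)\text{ is rational}\}
$$
is a relation space. For any homogeneous $\alpha\in\Ch(T)$, the linear form $\lambda_\alpha(f)=\deg(\alpha_E\cdot f(z))$ is $J$-invariant.
\end{lemma}

\begin{proof}
The first assertion holds because the $z_i$ are nilpotent and the rational classes form a graded subring. Let $S\subset A$ be the subalgebra of all $g$ such that $g(-z)$ is rational. Then $S\cap\Add(A)=J$. The graded space $M=\lambda_\alpha*A$ is contained in $S$, since
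$$
(\lambda_\alpha*f)(-z)=\pr_{1*}\big(f(1\times z-z\times1)\cdot(1\times\alpha_E)\big).
$$
It is stable under the Hasse derivatives $\partial^{(b)}$ in coordinates adapted to $J$, because they commute with $f\mapsto\lambda_\alpha*f$.

Suppose that $f\in M$ is homogeneous of least degree outside $\F_p[J]$. Write $f=f_0+f_1$, where $f_0$ collects the monomials lying in $\F_p[J]$. By minimality, $\partial^{(b)}f_1\in\F_p[J]$ for all $b\ne0$. Let $u^a$ occur in $f_1$. Choose $i$ with $q_i\nmid a_i$, let $e<q_i$ be the $p$-part of $a_i$, and write $u^a=u^bu_i^e$. Since $\binom{a_i}{e}\ne0$ in $\F_p$, the monomial $u_i^e$ occurs in $\partial^{(b)}f_1$. This forces $b=0$. Thus $f_1$ is additive. As $f_1=f-f_0\in S$, we get $f_1\in J$, a contradiction.
\end{proof}

Let $\Gamma$ be a finite $p$-group. It acts on $B=A^{\otimes\Gamma}$ by permuting the factors. Let $\mu\colon B\to A$ be the multiplication. For a $\Gamma$-invariant linear form $\lambda$ on $B$, put
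$$
\bar\lambda(f)=\lambda(f^{\otimes\Gamma}),\qquad f\in A.
$$

\begin{lemma}\label{norm}
The map $\bar\lambda$ is linear, and $\lambda(\prod_\gamma\gamma b)=\bar\lambda(\mu(b))$ for all $b\in B$.
\end{lemma}

\begin{proof}
The terms in the expansion of $\prod\gamma(b+b')$ are indexed by the subsets of $\Gamma$. All subsets other than $\emptyset$ and $\Gamma$ have orbits of size divisible by $p$. So $b\mapsto\lambda(\prod\gamma b)$ is additive. Taking $b$ in one tensor factor shows that $\bar\lambda$ is linear. It remains to check the identity on decomposable tensors, for which $\prod\gamma b=\mu(b)^{\otimes\Gamma}$.
\end{proof}

If $J$ is a relation space of $B$, then $\mu(J)$ is a relation space of $A$.

\begin{prop}\label{key}
Let $\lambda$ be a $\Gamma$-invariant and $J$-invariant linear form on $B$. Let $u_i$, $q_i$ be adapted to $\mu(J)$. If $\bar\lambda(u^a)\ne0$, then $a_i\equiv-1\pmod{q_i}$ for all $i$.
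\end{prop}

\begin{proof}
Fix $i$ and put $q=q_i$. For $g$ in a tensor power of $A$, let $g[x]=\sum_kx^k\partial^{(k)}g$ be obtained by adding a new variable $x$ to every copy of $u_i$. Call a linear form $\nu$ on this tensor power {\em good} if $\nu(g[x])\equiv\nu(g)\pmod{x^q}$ for all $g$.

The form $\lambda$ is good. Indeed, $\lambda(g[x])$ is obtained from $\mu(\lambda*g)\in\F_p[\mu(J)]$ by setting $u_i=x$ and the other coordinates equal to $0$.

We show by induction on $|\Gamma|$ that if a $\Gamma$-invariant form $\lambda$ is good, then so is $\bar\lambda$. Let $\Delta\subset\Gamma$ be central of order $p$, and put $A'=A^{\otimes\Gamma/\Delta}$. A choice of coset representatives identifies $B$ with $A'^{\otimes p}$, with $\Delta$ acting cyclically. By Lemma \ref{norm}, $\lambda'(g)=\lambda(g^{\otimes p})$ is a linear form on $A'$. On decomposable tensors it does not depend on the representatives, so it is $\Gamma/\Delta$-invariant. Since $\overline{\lambda'}=\bar\lambda$, it suffices to prove that $\lambda'$ is good.

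If $0<k<q$ and $e$ is the $p$-part of $k$, then $\partial^{(k)}$ is a nonzero multiple of $\partial^{(e)}\partial^{(k-e)}$. So we only need $\lambda'(\partial^{(e)}g)=0$ for powers $e<q$ of $p$. Let $\varphi(x_0,\dots,x_{p-1})$ be the homogeneous part of degree $pe$ of
$$
\lambda\big(g[x_0]\otimes\dots\otimes g[x_{p-1}]\big).
$$
This polynomial is invariant under cyclic permutations of the variables. As $\lambda$ is good and $pe\leq q$, adding $x$ to all variables changes $\varphi$ by a multiple of $x^{pe}$. By homogeneity,
$$
\varphi(x_0+x,\dots,x_{p-1}+x)=\varphi(x_0,\dots,x_{p-1})+\varphi(1,\dots,1)\,x^{pe}.
$$
Substitute $x_j=j\in\F_p$ and $x=1$. At this point the translation is a cyclic permutation, whence $\varphi(1,\dots,1)=0$. The only cyclically invariant monomial of degree $pe$ is $(x_0\cdots x_{p-1})^e$, and the others fall into orbits of size $p$. So $\varphi(1,\dots,1)$ equals the coefficient of this monomial, which is $\lambda'(\partial^{(e)}g)$. This completes the induction.

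Finally, suppose that $a_i\not\equiv-1\pmod q$, and let $e<q$ be the $p$-part of $a_i+1$. Then $\binom{a_i+e}{e}\ne0$ in $\F_p$, so $u^a$ is a multiple of $\partial^{(e)}(u^au_i^e)$. As $\bar\lambda$ is good, $\bar\lambda(u^a)=0$.
\end{proof}

\begin{cor}\label{basis}
In Proposition \ref{key}, suppose that $p=2$, the degrees of the $t_i$ are pairwise distinct, and $\bar\lambda(t_1\cdots t_s)\ne0$. Then the $t_i$ not lying in $\mu(J)$ form a basis of $\Add(A)/\mu(J)$.
\end{cor}

\begin{proof}
Each $t_i$ is a sum of terms $u_k^e$ with $e$ a power of $2$. We can choose one term from each $t_i$ so that $\bar\lambda$ is nonzero on their product. The exponent of $u_k$ in this product is a sum of distinct powers of $2$, and it is congruent to $-1$ modulo $q_k$. Hence every $u_k^e$ with $e<q_k$ a power of $2$ is among the chosen terms. These $u_k^e$ form a basis of $\Add(A)/\mu(J)$. So the basis elements have distinct degrees, and each of them occurs in the $t_i$ of the same degree.
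\end{proof}

\section{Some systems of primitive classes}\label{systems}

Let $E/L$ be a field extension. A {\em simple system} on $X_E$ is a finite family of primitive classes $z_i$ satisfying one of the following conditions:
\begin{enumerate}
\item[(S1)] the prime-to-$p$ parts of their codimensions are pairwise distinct, and $\deg(\alpha\cdot f(z))\ne0$ for some monomial $f$ and some homogeneous rational class $\alpha$;
\item[(S2)] $p=2$, their codimensions are pairwise distinct, and $\deg\prod z_i\ne0$.
\end{enumerate}
In both cases some product of primitive classes has nonzero degree. If $X_E$ is isotropic, Lemma \ref{coprime} allows us to extend $E$ by a degree prime to $p$ when constructing a simple system.

For a division algebra $D$ of dimension $\delta$ over the base field and a right $D$-space $V$, let $\PP_D(V)$ be the variety of free submodules of rank $1$. Let $\mathcal U$ be its tautological bundle and $\eta$ the top Chern class of $\Hom_D(\mathcal U,D)$. Then $\eta$ has codimension $\delta$, and $\eta^i$ is the class of $\PP_D(V')$ for any $V'\subset V$ of corank $i$. Let $N_D$ be the closed subscheme of non-invertible elements in the projective space of $D$. It is anisotropic if $\delta$ is a power of $p$.

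\begin{prop}\label{SB}
Let $\mathcal A$ be a central simple $L$-algebra and $c$ the $p$-part of the index of $\mathcal A_E$. Then $X(c;\mathcal A)_E$ has a simple system.
\end{prop}

\begin{proof}
Put $X=X(c;\mathcal A)$. We may assume that $X_E=\PP_D(V)$ for a central division $E$-algebra $D$ of degree $c$. A power of $\eta$ is the class of a rational point. Lemma \ref{cells} applies to the coordinate filtration of $X_E$, with $N=N_D$ and $c_i=\eta^i$.

The bundle $\Hom_D(\mathcal U_1,\mathcal U_2)$ on $(X\times X)_E$ is defined over $L$: it is the bundle of $\mathcal A$-homomorphisms between the tautological ideals. Its top Chern class has the form $a_0\times1+a_1\times\eta$ with $a_1\in\F_p$. Restricting to the two factors, we find that it equals
$$
\eta\times1+(-1)^\delta\,1\times\eta=\eta\times1-1\times\eta.
$$
So $\eta$ is primitive and satisfies (S1).
\end{proof}

Next let $p=2\ne\operatorname{char}L$. Let $D$ be a division algebra with involution whose field of central symmetric elements is $L$. Assume that $\delta=\dim_LD$ is a power of $2$, and let $\varepsilon$ be the dimension of the space of symmetric elements. Let $(V,h)$ be a non-degenerate hermitian space of rank $r$ over $D$. Quadratic forms are the case $D=L$, where $\delta=\varepsilon=1$.

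Write $X_m$ for the smooth projective scheme of totally isotropic free submodules of rank $m$. For $2m\leq r$ it is geometrically integral, except that it has two geometric components if $2m=r$ and the involution is orthogonal. An {\em isotropic Grassmannian} is a geometrically integral connected component of some $X_m$. For quadratic forms, the classes in the next proposition are the images of Vishik's elementary classes \cite{V09}.

\begin{prop}\label{grass}
Let $X\subset X_m$ be an isotropic Grassmannian. Suppose that $D_E$ is a division algebra, $X_E$ is isotropic, and $(X_{m+1})_E$ is anisotropic or empty. Put
$$
d_i=(r-m-i)\delta-\varepsilon,\qquad 0\leq i<m.
$$
Then $X_E$ has a simple system satisfying {\rm(S2)}, with one class $z_i$ of codimension $d_i$ for each $i$ such that $d_i>0$.
\end{prop}

\begin{proof}
We may assume that $X$ has an $E$-point $\Lambda_0$. Choose mutually orthogonal hyperbolic pairs $(e_j,f_j)$ with $\Lambda_0=\langle e_1,\dots,e_m\rangle$, and let $V'$ be their orthogonal complement. The scheme $N=N_{D_E}\sqcup X_1(V')$ is anisotropic, since $X_1(V')$ maps to $(X_{m+1})_E$.

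Put $Q=(X_1)_E$, so that $\dim Q=(r-1)\delta-\varepsilon$. Write vectors as $\sum e_jx_j+\sum f_jy_j+w$ with $w\in V'$. For $0\leq i<m$, let $Q_i$ be given by $y_1=\dots=y_i=0$, and let $C_i\subset Q_i$ be the locus where $y_{i+1}$ is invertible. After normalizing $y_{i+1}=1$, the equation of $Q$ determines the symmetric part of $x_{i+1}$. So $C_i$ is an affine space of codimension $i\delta$. The localized top Chern class of the section $(y_1,\dots,y_i)$ restricts to $[C_i]$ and has image $\eta^i$ on $Q$.

Continue the filtration by the $\PP_D\langle e_1,\dots,e_{i+1}\rangle$, $i=m-1,\dots,0$, with their standard cells, and denote their classes by $l_i$. Over a field where $N$ has no point, every point of $Q$ lies in one of the $2m$ cells. So Lemma \ref{cells} applies, with generators $\eta^i$ and $l_i$, $0\leq i<m$.

For a totally isotropic $I$ of rank $i+1$, the degree of $\eta^k\cdot[\PP_D(I)]$ is $1$ if $k=i$ and $0$ otherwise. Also $\deg\eta^k=0$ for all $k$. Indeed, if $D=L$ then $Q$ has degree $2$, and otherwise $0<\varepsilon<\delta$, so that $\delta$ does not divide $\dim Q$.

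Let $G\subset X\times X_1$ be the incidence variety and put $l=l_{m-1}$. Expand $[G]$ by Lemma \ref{cells}. The coefficient of $l_i$ has codimension $(i-m+1)\delta\leq0$, and that of $\eta^i$ has codimension $d_i$. Restriction to $\Lambda_0$ shows that the terms with coefficients of codimension $0$ add up to $1\times l$. Therefore
$$
[G]=1\times l+\sum_{d_i>0}z_i\times\eta^i
$$
for some $z_i\in\I^{d_i}(X_E)$. Multiply the two pull-backs of $[G]$ to $X\times X\times X_1$ by $\eta^{m-1-i}$ and push the product to $X\times X$. By the degrees computed above, the result for $d_i>0$ is $z_i\times1+1\times z_i$. Since $G$ and $\eta$ are defined over $L$, the class $z_i$ is primitive.

It remains to compute $\deg\prod z_i$. For $I$ as above, let $T(I)$ be the smooth scheme of pairs $(\Lambda,U)\in(X_m)_E\times\PP_D(I)$ with $U\subset\Lambda$. Let $\sigma(I)$ be its class pushed to $(X_m)_E$. On $X_E$ we have $\sigma(I)=\pr_{1*}([G]\cdot(1\times[\PP_D(I)]))$, which is $z_i$ if $d_i>0$ and a constant if $d_i=0$. So it suffices to show that
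$$
\sigma(I_0)\cdots\sigma(I_{m-1})=[\Lambda_0],\qquad\text{where }I_i=\langle f_1,\dots,f_i,e_{i+1}\rangle.
$$
The class $\sigma(I_0)$ is that of $\{\Lambda\ni e_1\}=X_{m-1}(V_1)$, where $V_1=\langle e_1,f_1\rangle^\perp$. For $i>0$, the preimage of $X_{m-1}(V_1)$ in $T(I_i)$ is the scheme $T(\langle f_2,\dots,f_i,e_{i+1}\rangle)$ formed for $V_1$. It is smooth and has the expected dimension, because $d_i$ is unchanged by $(r,m,i)\mapsto(r-2,m-1,i-1)$. Thus $\sigma(I_i)$ restricts to the corresponding class for $V_1$, and the identity follows by induction on $m$.
\end{proof}

By a {\em special correspondence} on $X$ we mean a class $\rho\in\Ch(X\times X)$ such that $\rho_{L(X)}=1\times H-H\times1$ for a homogeneous class $H$ of positive codimension with $\deg H^{p-1}\ne0$. In characteristic $0$, the standard norm varieties of nonzero symbols have one; see \cite{Ro} and the appendix on special correspondences in \cite{KM13}.

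\begin{prop}\label{exceptional}
If $X$ is as in {\rm(4)} or {\rm(5)} of Theorem \ref{main} and $E\supset L(X)$, then $X_E$ has a simple system.
\end{prop}

\begin{proof}
In case (4), take $H$. In case (5), $X_{L(X)}$ is cellular and all its divisor classes are rational. The quotient of $\Ch(X_E)$ by the divisor classes is the Chow ring of the split simply connected group. By \cite{Kac}, this ring is $\F_p$ or has one generator, with two exceptions among the cases allowed. For $\mathsf E_7$ and $p=2$ the generators have codimensions $3,5,9$. For $\mathsf E_8$ and $p=3$ they have codimensions $4,10$. In both cases they are obtained from the lowest one by Steenrod operations; see \cite{MT} and \cite[\S4]{PSZ}.

Let $z\in\Ch(X_E)$ lift the lowest generator, if there is one. All classes of smaller codimension are rational. Since $\Ch(X\times X)\to\Ch(X_{L(X)})$ is surjective, some class
$$
z\times1+1\times z'+\sum a_j\times b_j
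$$
is rational, with $a_j$ and $b_j$ of smaller codimension than $z$. Hence $z\times1+1\times z'$ is rational, and so is its restriction $z+z'$ to the diagonal. It follows that $z\times1-1\times z$ is rational already in $\Ch((X\times X)_E)$. The Steenrod operations of \cite{Br} preserve this property of $z$. So all generators have primitive lifts. Together with the divisor classes they generate $\Ch(X_E)$, and therefore they satisfy (S1).
\end{proof}

\section{Proofs of the main theorems}\label{proofs}

Put $Y=\WR X$, $Z=Y_L$, $K=F(Y)$, and $E=L(Z)=K\otimes_FL$. The Galois group $\Gamma$ acts on $\I(Z_E)$ through $E/K$. This action preserves degrees, rational classes and primitive classes.

\begin{proof}[Proof of Theorem \ref{formula}]
Over the fixed field of $P$, the variety $Y$ becomes the Weil transfer from $L$ of a product of conjugates of $X$. This product again satisfies the hypothesis, and $\cdim_p$ is unchanged by extensions of degree prime to $p$. So we assume that $\Gamma=P$ and put $n=|\Gamma|$.

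Choose primitive classes $z_1,\dots,z_s$ on $X_E$ and a monomial $f_0\in A$ with $\deg f_0(z)\ne0$. We pull the $z_i$ back along $Z\to X$ without changing notation. Their conjugates define a $\Gamma$-equivariant homomorphism $B\to\I(Z_E)$. Let $J\subset\Add(B)$ be the corresponding relation space from Lemma \ref{invariant}. Let $u_i$, $q_i$ be adapted to $\mu(J)$, and put $c=c(\mu(J))$. We first prove that
\begin{equation}\label{nc}
\cdim_pY=nc.
\end{equation}

For homogeneous $\alpha\in\Ch(Y)$, the form $\lambda_\alpha$ on $B$ is $\Gamma$-invariant. It is $J$-invariant by Lemma \ref{invariant}. So Proposition \ref{key} gives
\begin{equation}\label{bound}
\bar\lambda_\alpha\ne0\ \Longrightarrow\ \dim\alpha\geq nc.
\end{equation}
For $\alpha=1$ we have $\bar\lambda_1(f_0)=(\deg f_0(z))^n\ne0$, the last degree being taken on $X_E$.

\smallskip
{\em The upper bound.} Choose a monomial $u^a$ with $\bar\lambda_1(u^a)\ne0$. By Proposition \ref{key}, $u^a=f\cdot\mu(w)$, where $f=\prod u_i^{q_i-1}$ has degree $c$ and $w\in\F_p[J]$ is homogeneous. The image of $w$ in $\I(Z_E)$ is rational. By \eqref{transfer} applied over $F$, the product of its conjugates comes from a class $\alpha\in\Ch(Y)$. By \eqref{transfer} applied over $K$, the product of the conjugates of $f(z)$ comes from a class $\beta\in\Ch^{nc}(Y_K)$. Lemma \ref{norm} gives
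$$
\deg(\alpha_K\cdot\beta)=\bar\lambda_1(u^a)\ne0.
$$
So $\deg([W]_K\cdot\beta)\ne0$ for some subvariety $W\subset Y$ of dimension $nc$. This product is represented by a $0$-cycle on $W_K$. Thus $W_K$ is isotropic and $\cdim_pY\leq nc$.

\smallskip
{\em The lower bound.} Let $W\subset Y$ be any subvariety with $W_K$ isotropic. There is a class $\phi\in\Ch_{\dim Y}(Y\times Y)$, supported on $Y\times W$, with $\pr_{1*}\phi=1$. For homogeneous $g\in A$, the class $g(1\times z-z\times1)$ on $(Z\times Z)_E$ is rational. By \eqref{transfer}, the product of its conjugates comes from a homogeneous class $\nu_g\in\Ch(Y\times Y)$. The class
$$
\alpha_g=\pr_{2*}(\phi\cdot\nu_g)\in\Ch(Y)
$$
is supported on $W$. For $b\in A\otimes A=\F_p[t,t']$, put
$$
\Psi(b)=\deg\Big(\phi_E\cdot\prod_{\gamma\in\Gamma}\gamma\, b(z\times1,\,1\times z)\Big).
$$
By Lemma \ref{norm} for the algebra $A\otimes A$, the map $\Psi$ is linear. The projection formula gives
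$$
\Psi\big(f_0(t)\big)=\bar\lambda_1(f_0)\ne0,\qquad
\Psi\big(g(t'-t)f(t')\big)=\bar\lambda_{\alpha_g}(f).
$$
The products $g(t'-t)f(t')$ span $A\otimes A$. Hence $\bar\lambda_{\alpha_g}\ne0$ for some $g$, and \eqref{bound} yields $\dim W\geq\dim\alpha_g\geq nc$. This proves \eqref{nc}.

\smallskip
It remains to identify $c$. Apply \eqref{nc} to the variety $Z$ and the trivial extension $L/L$. Take any finite family of primitive classes on $Z_E$ having a monomial of nonzero degree. Let $\Pi'\subset\Pi(Z)$ be spanned by their $p^k$-th powers, $k\geq0$. By \eqref{c},
$$
\cdim_pZ=(p-1)\sum_jj\cdot\dim\Pi'^j.
$$
The left side does not change when a primitive class is added to the family. Therefore
\begin{equation}\label{span}
\Pi'=\Pi(Z)\quad\text{for every such family.}
\end{equation}
In particular, $\Add(B)/J=\Pi(Z)$ as $\Gamma$-modules. Since $\Add(B)=\Add(A)\otimes\F_p[\Gamma]$, taking coinvariants gives
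\begin{equation}\label{coinv}
\Add(A)/\mu(J)=\Pi(Z)_\Gamma.
\end{equation}
The theorem follows from \eqref{c}, \eqref{nc} and \eqref{coinv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may replace $X$ by an equivalent variety. In case (1), we take $X(c;\mathcal A)$, where $c$ is the $p$-part of the index of the underlying algebra $\mathcal A$ over $L(X)$. In cases (2) and (3), let $m$ be the largest integer such that $X_m$ is isotropic over $L(X)$. Unless $X$ is already a component of $X_m$, we replace it by a component isotropic over $L(X)$. Such a component is geometrically integral: otherwise its field of constants would be quadratic over $L$, and it would be anisotropic over $L(X)$.

By the hypothesis on conjugates, $Z$ is equivalent to $X$. So the same projective $L$-schemes are isotropic over $E$ and over $L(X)$. This applies to the generalized Severi-Brauer varieties of $\mathcal A$, to $N_D$, and to $X_{m+1}$. Hence Propositions \ref{SB}, \ref{grass} and \ref{exceptional} provide a simple system $z$ on $X_E$.

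The generic fibre of $Z\to X$ is isotropic. So there is a homogeneous $\psi\in\Ch(Z)$ with push-forward $1\in\Ch(X)$. For any class $\xi$ on $X_E$, the degree of $\psi\cdot\xi$ on $Z_E$ equals $\deg\xi$. Thus the $z_i$, together with some rational classes, form a family to which \eqref{span} applies. It follows that the classes $z_i^{p^k}$ span $\Pi(Z)$.

We claim that $\dim\Pi^j(Z)\leq1$ for all $j$. Under (S1) the classes $z_i^{p^k}$ have distinct codimensions. Under (S2), apply Corollary \ref{basis} to the trivial group and to the form $\lambda_\psi$ which Lemma \ref{invariant} attaches to the classes $z_i$ on $Z_E$.

A $p$-group acts trivially on a one-dimensional $\F_p$-space, so $\Pi(Z)_P=\Pi(Z)$. Theorem \ref{formula}, applied to $Y$ and to $Z$, now gives
\[
\cdim_pY=n\cdot\cdim_pZ=n\cdot\cdim_pX.\qedhere
\]
\end{proof}

\section{Generalizations}\label{general}

We now drop the hypothesis on conjugates. Let $p=2\ne\operatorname{char}F$, let $L/F$ be Galois of $2$-power degree, and let $X$ be an isotropic Grassmannian over $L$. Keep the notation $Y$, $Z$, $E$ of Section \ref{proofs}. Let $m$ be the largest integer such that $(X_m)_E$ is isotropic. For a quadratic form this is the Witt index over $E$, by Springer's theorem. If $X$ is not a component of $X_m$, replace it by a component isotropic over $E$. By the end of Section \ref{primitive}, this does not change the equivalence class of $Y$.

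\begin{cor}\label{explicit}
Suppose that $D_E$ is a division algebra, which is automatic for quadratic forms. Let $z_i$ be the classes of Proposition \ref{grass}. Then
$$
\cdim_2\WR_{L/F}X=[L:F]\sum_i\big((r-m-i)\delta-\varepsilon\big),
$$
where the sum is over those $i$ for which the pull-back of $z_i$ to $\I(Z_E)$ is not rational. The transfer is $2$-incompressible if and only if none of these pull-backs is rational.
\end{cor}

\begin{proof}
By Corollary \ref{basis} for $\lambda_1$ and by \eqref{coinv}, the nonzero images of the $z_i$ form a basis of $\Pi(Z)_\Gamma$. A nonzero finite $\F_2[\Gamma]$-module has nonzero coinvariants. So $z_i$ is nonzero in $\Pi(Z)_\Gamma$ if and only if it is nonzero in $\Pi(Z)$, and Theorem \ref{formula} gives the formula. The last assertion holds because $\sum d_i=\dim X$.
\end{proof}

\begin{cor}\label{quadric}
Let $Q$ be the quadric of an anisotropic form $q$ of dimension $r\geq3$ over $L$. Let $m$ be the Witt index of $q$ over $E=L(\WR_{L/F}Q)$. Then
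$$
\cdim\WR_{L/F}Q=\cdim_2\WR_{L/F}Q=[L:F]\,(r-m-1).
$$
\end{cor}

\begin{proof}
A subquadric $Q'\subset Q$ of dimension $r-m-1$ has an $E$-point. So $\WR Q'\subset\WR Q$ has a point over $F(\WR Q)$. This gives the upper bound and shows that the two transfers are equivalent.

We claim that the form of $Q'$ has Witt index $1$ over $E$. Otherwise a hyperplane section $Q''$ of $Q'$ is isotropic over $E$. The field $E$ is obtained from $L$ by passing successively to the function fields of the conjugates of $Q$. Consider the step at which $Q''$ becomes isotropic. The conjugate used there is anisotropic, and its first Witt index is at most $m$. By \cite[Theorem 4.1]{KM03}, an anisotropic quadric which becomes isotropic over the function field of an anisotropic quadric of dimension $d$ and first Witt index $i_1$ has dimension at least $d-i_1+1$. Thus $\dim Q''\geq r-m-1$, a contradiction.

So the system of Proposition \ref{grass} for $Q'$ consists of one class of dimension $0$ and odd degree. Its pull-back to $(\WR Q')_L$ is not rational. If it were, the product of its conjugates would show that $(\WR Q')_L$, and hence $Q$, is isotropic over $L$, contrary to Springer's theorem. By Corollary \ref{explicit}, $\WR Q'$ is $2$-incompressible.
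\end{proof}

\end{document}
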